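\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{question}[subsubsection]{Question}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ob}{\mathcal O^{b}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pinf}{^{1/p^\infty}}
\newcommand{\eps}{\varepsilon}
\newcommand{\perfd}{\mathrm{perfd}}

\begin{document}

\title[Bounded functions on perfectoid spaces]{Bounded functions on Zariski open subsets of perfectoid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
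Let $A$ be a perfectoid algebra of characteristic zero and let $g\in A^\circ$ have compatible $p$-power roots. The bounded functions on the locus $g\neq0$ form the Banach algebra $g^{-1/p^\infty}A$, and Andr\'e asked whether it is perfectoid. We show that it need not be. The retracts of such algebras are exactly the retracts of limits of perfectoid algebras, and they include all seminormal affinoid algebras. On the other hand, the answer is affirmative for the algebras that Andr\'e attaches to a Noether normalization of an affinoid space, so in that case the perfectoid Abhyankar lemma produces a genuinely perfectoid ring. Both results come from an extension theorem for bounded functions on pro-\'etale covers of a punctured perfectoid disc.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Riemann's extension theorem entered perfectoid geometry in Scholze's work on Shimura varieties, \cite[\S II.3]{torsion}. He proved it, modulo a pseudo-uniformizer, for perfections of normal affinoid spaces in characteristic $p$, and transferred it to characteristic zero by tilting.

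Andr\'e, \cite{andre1}, then described the bounded functions on the complement of a hypersurface in an arbitrary affinoid perfectoid space. This was the main step towards his perfectoid Abhyankar lemma and, through it, towards the direct summand conjecture, \cite{andre2}. Bhatt gave a quantitative form in \cite{bhatt}, and Nakazato and Shimomoto gave versions for non-complete rings in \cite{NS}. Bhatt and Scholze, \cite[\S10]{prisms}, found another approach to ramified covers, based on perfectoidization; see also \cite{IN}.

\subsection{Motivation}

\subsubsection{Andr\'e's question}\label{questionsec}
Let $A$ be a perfectoid algebra over a perfectoid field $K$, and let $g\in A^\circ$ be a non-zero-divisor with compatible $p$-power roots. Set
$$A_*^\circ=g^{-1/p^\infty}A^\circ=\{f\in A[1/g]\ :\ g^{1/p^n}f\in A^\circ\text{ for all }n\}.$$
This is the unit ball of a Banach algebra $A_*=g^{-1/p^\infty}A$, which we call the \emph{saturation} of $A$. In characteristic $p$ the saturation is perfect, and hence perfectoid. In characteristic zero, the cokernel of Frobenius on $A_*^\circ/p$ is killed by arbitrarily small powers of $pg$, and Andr\'e asks in \cite[Question~3.5.1]{andre1} whether $A_*$ is perfectoid. His notion of an almost perfectoid algebra allows one to proceed without knowing the answer. Clarifying how the two notions differ is also posed as a task in \cite[\S1.2]{NS}.

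\subsubsection{Ramified covers}
Let $B'$ be a finite \'etale $A[1/g]$-algebra. The perfectoid Abhyankar lemma describes the integral closure of $A_*^\circ$ in $B'$, but only up to almost isomorphism. One would like to know whether this ring is perfectoid, at least in the situations that come from rigid geometry. The question above is the case of the trivial cover.

\subsection{The results and the plan of the paper}

\subsubsection{Extension of bounded functions}
After the preliminaries of \S\ref{prelimsec}, we prove in Lemma~\ref{disclem} that bounded functions extend across the centre on any pro-finite \'etale cover of a relative perfectoid disc. The proof uses normalized traces in the style of Tate. In Theorem~\ref{towerth} we deduce a Riemann extension theorem for towers of normal affinoid spaces in characteristic zero. The towers need not be perfectoid.

\subsubsection{The geometric case}
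Suppose that $A$ is obtained from $K\la T_1,\dots,T_d\ra$ by adjoining the $p$-power roots of the coordinates and of a non-zero power-bounded element $g$. We prove in Theorem~\ref{geomth} that $A_*$ is perfectoid, and so is the integral closure of $A_*^\circ$ in any finite \'etale $A[1/g]$-algebra.

\subsubsection{Counterexamples}
In general the answer to Andr\'e's question is negative, over every perfectoid field of characteristic zero. The simplest example is two-dimensional. Consider the open subset
$$U=\{g\neq0,\ |V-1|\le|pg|\}$$
of the perfectoid bidisc with coordinates $g$ and $V$. Its algebra of bounded functions is the saturation of a perfectoid domain, and it retracts onto the Tate algebra in the variable $(V-1)/pg$. Theorem~\ref{mainth} generalizes this construction, and Corollary~\ref{retractcor} determines all retracts of saturations. It also follows that the extension property for bounded functions is not preserved by untilting (Corollary~\ref{tiltcor}). These results are in \S\ref{countersec}, which uses only \S\ref{prelimsec} and Lemma~\ref{disclem}.

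\section{Bounded functions}\label{prelimsec}

\subsection{Conventions}

\subsubsection{The ground field}
From now on $K$ is a perfectoid field of characteristic zero. We fix $\varpi\in K$ with $|\varpi|=|p|$, together with compatible $p$-power roots. The letters $\eps,\eta$ denote positive elements of $\Z[1/p]$.

\subsubsection{Banach algebras}
Uniform Banach $K$-algebras are given their spectral norms, so continuous homomorphisms between them are contractive. Such an algebra $A$ is perfectoid if Frobenius is surjective on $A^\circ/\varpi$. This property passes to retracts and to uniform completions of filtered colimits. By \cite[Theorems~6.3 and 7.9]{perfectoid}, it also passes to rational localizations and to finite \'etale algebras, and for a faithfully flat finite \'etale extension $A\to B$ of perfectoid algebras the trace $B^\circ\to A^\circ$ is almost surjective.

By the \emph{limit} of a diagram of uniform Banach algebras we mean the algebra of bounded compatible families.

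\subsubsection{Functions}
For a perfectoid space or a diamond $X$ over $K$, let $\Ob(X)\subseteq\cO(X)$ be the algebra of functions that are bounded on the rank one points, with the supremum norm. Let $\cO^\circ(X)$ be its unit ball. We have $\Ob(\Spa(A,A^+))=A$ for a perfectoid algebra $A$ and any $A^+$, so we omit $A^+$ from the notation. The locus where $g$ does not vanish is denoted $X[1/g]$.

\subsubsection{The saturation as a limit}\label{riemannsec}
For $(A,g)$ as in \S\ref{questionsec}, Andr\'e's extension theorem \cite[Th\'eor\`eme~4.2.2]{andre1} asserts that
$$A_*^\circ=\varprojlim_j A\la\varpi^j/g\ra^\circ,\qquad\text{that is,}\qquad A_*=\Ob((\Spa A)[1/g]).$$
In particular, $A_*$ is a limit of perfectoid algebras.

\subsubsection{Perfectoidization}\label{perfdsec}
If a ring $N$ is integral over a perfectoid ring, then there is an initial perfectoid $N$-algebra $N_\perfd$, by \cite[Theorem~10.11]{prisms}. This is used only in \S\ref{extsec}.

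\subsection{Two lemmas on Frobenius}
Both lemmas are known. We include the short proofs.

\subsubsection{Dense images}
The first one is due to Kedlaya and Liu, \cite[Theorem~3.3.18]{KL}.

\begin{lem}\label{denselem}
Let $P\to E$ be a continuous homomorphism with dense image, where $P$ is perfectoid and $E$ is uniform. Then $E$ is perfectoid.
\end{lem}
\begin{proof}
For each finite set $F\subset P$ mapping into $E^\circ$, the Weierstrass localization $P\la F\ra$ is perfectoid and maps to $E$. The uniform completion $E'$ of the colimit over all $F$ is perfectoid, and $P$ has dense image in it. If $f\in P$ and $c\in K^\times$ satisfy $\|f\|_E\le|c|$, then $\|f\|_{E'}\le|c|$ by construction. Since $|K^\times|$ is dense, $E'\to E$ is an isometry with dense image, and hence an isomorphism.
\end{proof}

\subsubsection{Almost surjectivity}
The second one is due to Andr\'e, \cite[\S4.4]{andre1}. The estimate \eqref{cutoff} below is as in \cite{bhatt}.

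\begin{lem}\label{almostlem}
Let $E_0\leftarrow E_1\leftarrow\cdots$ be perfectoid $K\la g\pinf\ra$-algebras with $E_j=E_{j+1}\la\varpi^j/g\ra$, and let $B$ be their limit. For any $y\in B^\circ$ and any $\eta$, the element $(\varpi g)^\eta y$ is a $p$-th power in $B^\circ/\varpi$.
\end{lem}
\begin{proof}
Set $t=\varpi g$. For $n<m$, the ring $E_n^\circ$ is almost equal to the closure of the image of $E_m^\circ[(\varpi^n/g)\pinf]$, by \cite[Lemma~6.4]{perfectoid}. The element $g^\eps(\varpi^n/g)^a$ comes from $E_m^\circ$ if $a\le\eps$, and it lies in $\varpi^{n\eps}E_n^\circ$ if $a\ge\eps$. Hence
\begin{equation}\label{cutoff}
t^\eps E_n^\circ\subseteq\mathrm{im}(E_m^\circ)+\varpi^{n\eps}E_n^\circ.
\end{equation}
Choose $\eps_i$ with $\sum_{i\ge1}\eps_i<\eta/p$ and an increasing sequence $n_i$ with $n_i\eps_i\ge i$. Put $M_i=E_{n_i}^\circ$ and $s_i=\eps_1+\dots+\eps_{i-1}$, and choose $z_i\in M_i$ with $z_i^p\equiv y\bmod\varpi$.

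We construct $w_i\in M_i$ with $w_i^p\equiv t^{ps_i}y\bmod\varpi$, starting from $w_1=z_1$. Given $w_i$, the element $t^{s_i}z_{i+1}-w_i\in M_i$ has $p$-th power divisible by $\varpi$, so it equals $\varpi^{1/p}c$ with $c\in M_i$. By \eqref{cutoff} there is $c'\in M_{i+1}$ with $t^{\eps_i}c-c'\in\varpi^iM_i$. Set
$$w_{i+1}=t^{s_{i+1}}z_{i+1}-\varpi^{1/p}c'.$$
It satisfies the required congruence, and $w_{i+1}-t^{\eps_i}w_i\in\varpi^iM_i$. So the sequence $t^{\eta/p-s_i}w_i$ converges in every $M_l$. Its limit $w\in B^\circ$ satisfies $w^p\equiv t^\eta y\bmod\varpi$.
\end{proof}

\section{Extension across a divisor}\label{extsec}

\subsection{Covers of a disc}

\subsubsection{One variable}
Let $\Lambda$ be either $\Z[1/p]$ or $\Q$. For a perfectoid algebra $C$, let $C\la x^\Lambda\ra$ denote the perfectoid algebra of series $\sum_{a\in\Lambda_{\ge0}}c_ax^a$ with $c_a\to0$.

\begin{lem}\label{disclem}
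Let $P=C\la x^\Lambda\ra$. Let $(E_i)$ be a filtered system of finite \'etale $P$-algebras with faithfully flat transition maps, and let $E$ be the uniform completion of its colimit. Then $E=\Ob((\Spa E)[1/x])$, and the norm of any element of $E$ equals its supremum on the locus $|x|=1$.
\end{lem}
\begin{proof}
We write $U_j$ for the locus $|x|\ge|\varpi|^j$, in the disc or in any of its covers. Let $f$ be a bounded function on the locus $x\neq0$.

\emph{Step 1: $E=P$.} On each $U_j$ we have the same expansion $f=\sum_{a\in\Lambda}c_ax^a$, with $c_a\to0$. Since $\|c_a\|\,|\varpi|^{ja}\le\|f\|$ for all $j$, we get $c_a=0$ for $a<0$. Thus $f\in P$, and $\|f\|=\max\|c_a\|$ is the supremum on $U_0$.

\emph{Step 2: $E=E_i$.} Choose $e_k,e_k^*\in E$ such that $y=\sum_ke_k\Tr(e_k^*y)$ for all $y\in E$. This identity persists after localization. The functions $\Tr(e_k^*f)$ are bounded, so they lie in $P$ by Step~1, and therefore $f\in E$. The supremum of $f$ over any part of the disc is $\max_k\|a_k\|^{1/k}$, where the $a_k\in P$ are the coefficients of its characteristic polynomial and the norms are taken over that part. So the claim about norms also follows from Step~1.

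\emph{Step 3: the general case.} On each $U_j$, the function $f$ is the limit of a sequence of elements of $\bigcup_iE_i[1/x]$. The transition maps are isometric over each $U_j$, so we may replace the system by a countable chain $E_1\to E_2\to\cdots$.

By almost surjectivity of traces, there are $u_n\in E_{n+1}$ with $\Tr_{E_{n+1}/E_n}(u_n)=1$ and $\prod_n\max(1,\|u_n\|)\le2$. The maps $y\mapsto\Tr_{E_{n+1}/E_n}(u_ny)$ are $E_n$-linear retractions. Composing them and passing to the completion, we obtain projections
$$\tau_n\colon E\la\varpi^j/x\ra\to E_n\la\varpi^j/x\ra$$
of norm at most $2$, compatible as $j$ varies. Any element of the dense subspace $\bigcup_nE_n[1/x]$ is fixed by $\tau_n$ for large $n$. Hence $\tau_nf\to f$ uniformly on each $U_j$.

Each $\tau_nf$ is bounded by $2\|f\|$, so it lies in $E_n$ by Step~2. The sequence $\tau_nf$ converges on $U_0$, and by Step~2 the norm of $E_n$ is computed on $U_0$. So the sequence converges in $E$, and its limit agrees with $f$ on every $U_j$. The claim about norms passes from the $E_n$ to $E$ by continuity.
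\end{proof}

\begin{cor}\label{polydisccor}
If $E$ is defined in the same way over $P=C\la x_1^\Lambda,\dots,x_r^\Lambda\ra$, then $E=\Ob((\Spa E)[1/x_1\cdots x_r])$.
\end{cor}
\begin{proof}
Suppose that $f$ is bounded on the locus $x_k\cdots x_r\neq0$. For each $j$, apply Lemma~\ref{disclem} to the variable $x_k$, taking as the base the subset $|x_{k+1}|,\dots,|x_r|\ge|\varpi|^j$ of the polydisc in the other variables. This extends $f$ uniquely, with the same norm, to the locus $x_{k+1}\cdots x_r\neq0$. Now use induction on $k$.
\end{proof}

\subsection{Towers of normal spaces}

\subsubsection{Descent and uniqueness}\label{descentsec}
We form limits of rigid spaces in the category of diamonds, and use two standard facts.

First, let $Y\to X$ be a surjective quasi-compact map of spatial diamonds. It is a $v$-cover and $\cO$ is a $v$-sheaf, by \cite[Lemma~12.11 and Theorem~8.7]{diamonds}. So a function on $Y$ descends to $X$ if it takes equal values at any two rank one geometric points with the same image.

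Second, the underlying space of a cofiltered limit of spatial diamonds is the limit of the underlying spaces, \cite[Lemma~11.22]{diamonds}. So if the transition maps are surjective and the locus $h\neq0$ is dense at each finite level, then it is dense in the limit. A function on an open subset of the limit is then determined by its restriction to this locus.

\begin{lem}\label{constlem}
Let $C$ be an algebraically closed complete extension of $K$. Let $Y$ be a cofiltered limit of non-empty connected proper rigid spaces $Y_i$ over $C$ with finite transition maps. Then $\cO(Y)=C$.
\end{lem}
\begin{proof}
By the primitive comparison theorem, \cite[Theorem~3.17]{survey}, the map $C^\circ/p\to H^0(Y_i,\cO^+/p)$ is an almost isomorphism. Fix an index $0$ and a pro-\'etale affinoid perfectoid cover $T\to Y_0$. The base changes of $Y_i\to Y_0$ to $T$ and to $T\times_{Y_0}T$ are affinoid perfectoid by \S\ref{perfdsec}. On affinoid perfectoid spaces, the sections of $\cO^+/p$ are almost equal to the ring of integers modulo $p$, and this ring turns cofiltered limits into colimits. Computing sections on these covers, we see that $H^0(Y,\cO^+/p)$ is almost equal to $\colim_iH^0(Y_i,\cO^+/p)$, and hence to $C^\circ/p$.

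It follows that any $F\in\cO(Y)$ with $\|F\|<1$ lies within $|p|^{1/2}$ of a constant. By translating and rescaling, the distance $\delta$ from an arbitrary $F\in\cO(Y)$ to $C$ satisfies $\delta\le|p|^{1/2}\delta$. Thus $F\in C$.
\end{proof}

\begin{theor}\label{towerth}
Let $(R_i)$ be a filtered system of normal affinoid $K$-algebras with first term $R_0$ and with finite injective transition maps. Assume that some $h\in R_0$ is a non-zero-divisor in every $R_i$, and that every $R_i[1/h]$ is \'etale over $R_0[1/h]$. Put $X_i=\Spa R_i$ and $X=\varprojlim X_i$. Then $\cO(X)=\Ob(X[1/g])$ for any non-zero-divisor $g\in R_0$.
\end{theor}
\begin{proof}
Extensions are unique by \S\ref{descentsec}. Using this and Galois descent, we may assume that $K$ is algebraically closed. For the same reason we may replace $g$ and $h$ by a common multiple, so we assume that $g=h$ and that $R_0[1/h]$ is regular. Let $f\in\Ob(X[1/h])$.

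By \cite{desing}, there is a projective resolution of $\Spec R_0$ which is an isomorphism over $h\neq0$ and on which $h=0$ is supported on a strict normal crossings divisor. Let $X'_0$ be its analytification, let $X'_i$ be the normalization of $X'_0$ in $X_i[1/h]$, and put $X'=\varprojlim X'_i$. Then $X'[1/h]=X[1/h]$.

\emph{Step 1: $f$ extends to $X'$.} The claim is local on $X'_0$. By Kiehl's theorem on tubular neighbourhoods, \cite[Theorem~1.18]{kiehl}, we may work over an open subset $W=S\times\mathbf B^r$, where $S$ is a smooth affinoid and the divisor is $x_1\cdots x_r=0$.

Let $W_m\to W$ be the cover given by the $m$-th roots of $x_1,\dots,x_r$, and let $Z_{i,m}$ be the normalization of $X'_i\times_{X'_0}W_m$. By the classical Abhyankar lemma, \cite[Expos\'e~XIII, 5.2]{SGA1}, the map $Z_{i,m}\to W_m$ is finite \'etale once $m$ is sufficiently divisible, and it is then compatible with further increase of $m$. Put $Z=\varprojlim_{i,m}Z_{i,m}$.

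For any perfectoid $\Spa C\to S$, the base change of $Z$ is of the form $\Spa E$ considered in Corollary~\ref{polydisccor}, with $\Lambda=\Q$. So the pullback of $f$ extends uniquely to $\Spa E$. These extensions are functorial in $C$, and hence define a function $F$ on $Z$. By uniqueness, $F$ is invariant under $\Gamma=\varprojlim_m\mu_m^r$.

The spaces $Z_{i,m}/\mu_m^r$ and $X'_i|_W$ are normal, finite over $W$, and equal away from the divisor, so they coincide. Therefore $Z\to X'|_W$ is surjective and $\Gamma$ acts transitively on its geometric fibres. So $F$ descends to $X'|_W$ by \S\ref{descentsec}.

\emph{Step 2: the extension descends to $X$.} The map $X'_i\to X_i$ comes from a projective birational morphism to the normal scheme $\Spec R_i$. By Zariski's connectedness theorem, its geometric fibres are non-empty and connected. Hence $X'\to X$ is surjective, and by Lemma~\ref{constlem} any function on $X'$ is constant on its geometric fibres. We conclude by \S\ref{descentsec}.
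\end{proof}

\subsection{The perfectoid Abhyankar lemma}

\subsubsection{Reduction to the trivial cover}
The following observation is a formal consequence of the theorem of Bhatt and Scholze recalled in \S\ref{perfdsec}.

\begin{lem}\label{coverlem}
Let $(A,g)$ be as in \S\ref{questionsec}, let $B'$ be a finite \'etale $A[1/g]$-algebra, and let $N$ be the integral closure of $A_*^\circ$ in $B'$. If $A_*$ is perfectoid, then $N$ is the unit ball of a perfectoid algebra.
\end{lem}
\begin{proof}
Let $U'\to U=(\Spa A)[1/g]$ be the finite \'etale cover defined by $B'$. Clearly $N\subseteq\cO^\circ(U')$. Conversely, let $f\in\cO^\circ(U')$ and choose $e_k,e_k^*\in B'$ as in Step~2 of Lemma~\ref{disclem}. The functions $g^ne_k^*$ are bounded for large $n$, so $\Tr(e_k^*f)\in g^{-n}A_*\subseteq A[1/g]$. Thus $f\in B'$. Its characteristic polynomial has coefficients in $\cO^\circ(U)=A_*^\circ$, so $f\in N$.

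Hence $N=\cO^\circ(U')$ is an inverse limit of perfectoid rings. By the universal property, $N\to N_\perfd$ has a retraction. So $N/p$ is a quotient of $N_\perfd/p$, and Frobenius is surjective on it.
\end{proof}

\subsubsection{The algebra attached to a discriminant}\label{andrealgsec}
Fix a non-zero $g\in K^\circ\la T_1,\dots,T_d\ra$ and put
$$A_n=K\la T_1^{1/p^n},\dots,T_d^{1/p^n}\ra[G]/(G^{p^n}-g).$$
Let $A$ be the uniform completion of $\colim A_n$. It is perfectoid by Lemma~\ref{denselem}, and $g$ is a non-zero-divisor in it by \S\ref{descentsec}. This is the algebra used in \cite{andre1} when $g$ is a discriminant of a Noether normalization of a reduced affinoid algebra.

\begin{theor}\label{geomth}
For $(A,g)$ as in \S\ref{andrealgsec}, the saturation $A_*$ is perfectoid. Moreover, the integral closure of $A_*^\circ$ in any finite \'etale $A[1/g]$-algebra is the unit ball of a perfectoid algebra.
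\end{theor}
\begin{proof}
Let $R_n$ be the normalization of $A_n$, and put $X=\varprojlim\Spa R_n$. The ring $A_n[1/g]$ is regular, so $X[1/g]=(\Spa A)[1/g]$. Theorem~\ref{towerth} applies with $h=gT_1\cdots T_d$, and together with \S\ref{riemannsec} it gives $A_*=\cO(X)$.

Let $N$ be the base change of $\colim R_n^\circ$ from $\colim K^\circ\la T^{1/p^n}\ra$ to the perfectoid ring $K^\circ\la T\pinf\ra$. It is integral over the latter. By the universal property, $X$ is represented by the perfectoid algebra $N_\perfd[1/p]$. So $A_*=N_\perfd[1/p]$ is perfectoid. The second claim follows from Lemma~\ref{coverlem}.
\end{proof}

\begin{question}
The application to the direct summand conjecture in \cite{andre2} starts from the ring $W(k)[[T_1,\dots,T_d]]$, and our argument does not cover this case. Does Theorem~\ref{geomth} hold there as well?
\end{question}

\section{Counterexamples}\label{countersec}

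\subsection{A degenerating family}
Given a Banach algebra $R$, we build a family of covers of its spectrum over the perfectoid disc with coordinate $g$. For $b\in R^\circ$ we adjoin the $p$-power roots of $1+\varpi gb$. Where $g$ is invertible, this makes the total space perfectoid. At $g=0$ we are extracting roots of $1$, so the cover has a section and $R$ is left unchanged.

\subsubsection{The construction}\label{constrsec}
Let $R\neq0$ be a uniform Banach $K$-algebra. Choose elements $b_\lambda\in R^\circ$ that generate a dense $K$-subalgebra, and put
$$\widetilde R=R[g\pinf,V_\lambda\pinf]/(V_\lambda-1-\varpi gb_\lambda).$$
Let $\Sigma_j$ be the set of multiplicative seminorms on $\widetilde R$ that are bounded on $R$ and satisfy $|\varpi|^j\le|g|\le1$. Let $E_j$ be the completion of $\widetilde R[1/g]$ with respect to the supremum over $\Sigma_j$. It is a uniform Banach algebra with Berkovich spectrum $\Sigma_j$.

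Since $b_\lambda=(V_\lambda-1)/\varpi g$, the algebra $E_j$ is topologically generated by the $p$-power roots of the power-bounded elements $g$, $\varpi^j/g$ and $V_\lambda$. So it is perfectoid by Lemma~\ref{denselem}. We have $E_j=E_{j+1}\la\varpi^j/g\ra$, because both sides are uniform completions of $\widetilde R[1/g]$ with the same spectrum.

Let $B$ be the limit of the $E_j$. It is an algebra over $R$ and over $K\la g\pinf\ra$.

\begin{lem}\label{speclem}
(i) Any continuous homomorphism $\phi\colon R\to C$ to a perfectoid algebra extends to a continuous homomorphism $\rho_\phi\colon B\to C$ that kills every $g^\eps$. This extension is functorial in $C$.

(ii) We have $\|g^\eps f\|=\|f\|$ for all $f\in B$ and all $\eps$.
\end{lem}
\begin{proof}
(i) The elements $1+\varpi g\phi(b_\lambda)$ are units in $P=C\la g\pinf\ra$. Adjoining their $p$-power roots gives a filtered system of finite \'etale $P$-algebras with faithfully flat transition maps. Let $E_C$ be its uniform completion. The map $\widetilde R\to E_C$ induces compatible maps $E_j\to E_C\la\varpi^j/g\ra$. By Lemma~\ref{disclem} we obtain a map
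$$B\to\Ob((\Spa E_C)[1/g])=E_C.$$
Let $\rho_\phi$ be its composition with the homomorphism $E_C\to C$ that sends each $g^\eps$ to $0$ and each $V_\lambda^{1/p^n}$ to $1$. All of these maps are functorial in $C$.

(ii) Any point $z\in\Sigma_j$ comes from a point of $\Spa E_C$, where $C$ is a completed algebraic closure of the residue field of $z$. By Lemma~\ref{disclem}, the norm of the image of $f$ in $E_C$ is its supremum on $|g|=1$. The points of that locus map to $\Sigma_0$. So $|f(z)|\le\sup_{\Sigma_0}|f|$, and the norm of $B$ is the supremum over $\Sigma_0$, where $|g|=1$.
\end{proof}

\subsubsection{The perfectoid subalgebra}
Let $J\subset B$ be the closure of the ideal $\bigcup_\eps g^\eps B$, and put $A=K+J$.

\begin{theor}\label{mainth}
The algebra $A$ is perfectoid, $g$ is a non-zero-divisor in $A$, and $A_*=B$. Any continuous homomorphism from $R$ to a limit of perfectoid algebras extends to $A_*$.
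\end{theor}
\begin{proof}
Since $R\neq0$, there is a homomorphism $\phi$ from $R$ to a perfectoid field. The map $\rho_\phi$ is contractive and kills $J$, so $\|c+x\|=\max(|c|,\|x\|)$ for $c\in K$ and $x\in J$. Therefore $A$ is a closed subalgebra of $B$, and $A^\circ=K^\circ\oplus J^\circ$ with $J^\circ=J\cap B^\circ$. To prove that $A$ is perfectoid, it suffices to show that every $x\in J^\circ$ is the $p$-th power of an element of $J^\circ$ modulo $\varpi J^\circ$.

Modulo $\varpi J^\circ$ we can write $x=g^\eps y$ with $y\in B$, and $y\in B^\circ$ by Lemma~\ref{speclem}(ii). Choose $\eta<\min(\eps,1/p)$. By Lemma~\ref{almostlem}, we have $(\varpi g)^\eta y=w^p+\varpi w'$ with $w,w'\in B^\circ$. Hence
$$\varpi^\eta g^\eps y=\bigl(g^{(\eps-\eta)/p}w\bigr)^p+\varpi g^{\eps-\eta}w'.$$
This equation shows that $u=\varpi^{-\eta/p}g^{(\eps-\eta)/p}w$ has norm at most $1$, so $u\in J^\circ$. Dividing by $\varpi^\eta$, we get $x=u^p+\varpi^\theta x_1$ with $x_1\in J^\circ$ and $\theta=1-1/p$. In the same way $x_1=u_1^p+\varpi^\theta x_2$. Since $2\theta\ge1$, it follows that
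$$x\equiv(u+\varpi^{\theta/p}u_1)^p\bmod\varpi J^\circ.$$
So $A$ is perfectoid.

By Lemma~\ref{speclem}(ii), $g$ is a non-zero-divisor. If $f\in B^\circ$, then $g^\eps f\in A^\circ$ for all $\eps$, so $f\in A_*^\circ$. Conversely, an element $f\in A_*^\circ$ defines compatible elements of the $E_j$. They satisfy $|f(z)|\le|g(z)|^{-\eps}$ for all $z\in\Sigma_j$ and all $\eps$, so $f\in B^\circ$. Thus $A_*=B$.

Finally, a map from $R$ to a limit of perfectoid algebras $C_\alpha$ is a compatible family of maps $\phi_\alpha\colon R\to C_\alpha$. The maps $\rho_{\phi_\alpha}$ are contractive and compatible, so they define the required extension.
\end{proof}

\subsection{Consequences}

\subsubsection{The answer to Andr\'e's question}
It remains to choose $R$.

\begin{cor}\label{answercor}
Over any perfectoid field $K$ of characteristic zero, there is a perfectoid domain $A$ with a non-zero element $g\in A^\circ$, admitting compatible $p$-power roots, such that $g^{-1/p^\infty}A$ retracts onto $K\la b\ra$. In particular, $g^{-1/p^\infty}A$ is not perfectoid.
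\end{cor}
\begin{proof}
Apply the construction to $R=K\la b\ra$ with the single generator $b$. Let $K'$ be the completion of $K(\mu_{p^\infty})$. The group $\Z_p(1)\rtimes\mathrm{Gal}(K(\mu_{p^\infty})/K)$ acts on the perfectoid algebra $K'\la b\pinf\ra$. Comparing coefficients and using the Ax--Sen--Tate theorem, we see that the algebra of invariants is $R$. So $R$ is a limit of perfectoid algebras, and by Theorem~\ref{mainth} the identity of $R$ extends to a retraction $A_*\to R$. Since $b$ is not a $p$-th power in $R^\circ/\varpi$, it is not a $p$-th power in $A_*^\circ/\varpi$.

It remains to see that $A$ is a domain. In this case $\Spa E_j$ is the subset $|g|\ge|\varpi|^j$, $|V-1|\le|\varpi g|$ of the perfectoid bidisc. We have $(V^\flat-1)^\sharp\equiv V-1\bmod p$. So the tilt of $E_0$ is $K^\flat\la g^{\pm1/p^\infty},v\pinf\ra$, where $V^\flat=1+\varpi^\flat v$. Its norm is multiplicative, and hence so is the norm of $E_0$. By the proof of Lemma~\ref{speclem}(ii), $B$ embeds into $E_0$.
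\end{proof}

\subsubsection{Retracts of saturations}
By \S\ref{riemannsec}, a saturation is always a limit of perfectoid algebras. For retracts, this is the only restriction.

\begin{cor}\label{retractcor}
A non-zero uniform Banach $K$-algebra is a retract of the saturation of a perfectoid algebra if and only if it is a retract of a limit of perfectoid algebras. In particular, this holds for every non-zero seminormal affinoid $K$-algebra.
\end{cor}
\begin{proof}
One implication is \S\ref{riemannsec}. Conversely, if $R$ is a retract of such a limit $L$, then $R\to L$ extends to $A_*$ by Theorem~\ref{mainth}, and we compose with $L\to R$. A seminormal affinoid algebra $R$ is the ring of global sections of the completed structure sheaf on the pro-\'etale site of $\Spa R$, by \cite[Theorem~8.2.3]{KL}. So it is a limit of perfectoid algebras.
\end{proof}

\subsubsection{Untilting}
Scholze's form of the extension property is stated modulo $\varpi$, so it is invariant under tilting. The property for bounded functions themselves is not.

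\begin{cor}\label{tiltcor}
There is a perfectoid $K\la g\pinf\ra$-algebra $A'$ such that
$$\Ob((\Spa A'^\flat)[1/g^\flat])=A'^\flat,$$
while $\Ob((\Spa A')[1/g])$ is not perfectoid.
\end{cor}
\begin{proof}
Take $(A,g)$ as in Corollary~\ref{answercor} and put $U=(\Spa A)[1/g]$. The saturation $A^\flat_*=\Ob(U^\flat)$ is perfect and uniform, so it is the tilt of a perfectoid $A$-algebra $A'$. We have $A^\flat_*[1/g^\flat]=A^\flat[1/g^\flat]$, and each map $A^\flat\to A^\flat\la(\varpi^\flat)^j/g^\flat\ra$ extends continuously to $A^\flat_*$. So these rational localizations are the same for $A^\flat$ and for $A^\flat_*$. Therefore $(\Spa A')[1/g]=U$. It remains to note that $\Ob(U^\flat)=A'^\flat$ and $\Ob(U)=A_*$.
\end{proof}

\begin{rem}
The algebras in Theorem~\ref{geomth} and in Corollary~\ref{answercor} are both treated by extending bounded functions across $g=0$. The outcomes differ because of what lies over $g=0$. In the first case, the non-perfectoid fibres introduced by the resolution are proper, so they carry only constant functions. In the second case, the fibre contains a rigid disc, and its coordinate is a global function.
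\end{rem}

\begin{thebibliography}{SGA1}

\bibitem[An1]{andre1} Y.~Andr\'e, \emph{Le lemme d'Abhyankar perfecto\"{\i}de}, Publ. Math. IH\'ES \textbf{127} (2018), 1--70.

\bibitem[An2]{andre2} Y.~Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. IH\'ES \textbf{127} (2018), 71--93.

\bibitem[Bh]{bhatt} B.~Bhatt, \emph{On the direct summand conjecture and its derived variant}, Invent. Math. \textbf{212} (2018), 297--317.

\bibitem[BS]{prisms} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. \textbf{196} (2022), 1135--1275.

\bibitem[IN]{IN} R.~Ishizuka and L.~Navarro Chafloque, \emph{On perfectoidization of finite algebras over a perfectoid ring}, arXiv:2606.12229.

\bibitem[KL]{KL} K.~S.~Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory, II: Imperfect period rings}, arXiv:1602.06899.

\bibitem[Ki]{kiehl} R.~Kiehl, \emph{Die de Rham Kohomologie algebraischer Mannigfaltigkeiten \"uber einem bewerteten K\"orper}, Publ. Math. IH\'ES \textbf{33} (1967), 5--20.

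\bibitem[NS]{NS} K.~Nakazato and K.~Shimomoto, \emph{A variant of perfectoid Abhyankar's lemma and almost Cohen--Macaulay algebras}, Nagoya Math. J., arXiv:2002.03512.

\bibitem[Sc1]{perfectoid} P.~Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES \textbf{116} (2012), 245--313.

\bibitem[Sc2]{survey} P.~Scholze, \emph{Perfectoid spaces: a survey}, Current Developments in Mathematics 2012, Int. Press, 2013, 193--227.

\bibitem[Sc3]{torsion} P.~Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. \textbf{182} (2015), 945--1066.

\bibitem[Sc4]{diamonds} P.~Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[Te]{desing} M.~Temkin, \emph{Desingularization of quasi-excellent schemes in characteristic zero}, Adv. Math. \textbf{219} (2008), 488--522.

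\end{thebibliography}

\end{document}
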